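# Strategyproof Social Decision Schemes on Arbitrary Cartesian Domains: An Undecidability Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized voting rules, or social decision schemes (SDSs), can be both strategyproof and attractive only if preferences are restricted, and a large literature asks which restrictions suffice. We show that this question has no effective answer once the rule has to respect majorities. From any program, one can compute a finite set of preference relations with the following property. If the program runs forever, then for every number of voters there is an anonymous and strategyproof SDS that elects the Condorcet winner whenever one exists. If the program halts, then for all large odd numbers of voters no strategyproof SDS even guarantees the election of an alternative that a majority ranks first. Hence, no decidable condition characterizes the domains that admit such rules, and no computable function bounds the number of voters needed for an impossibility theorem. We also identify two decidable cases. On domains without restoration and for an odd number of voters, such a rule exists exactly if Condorcet winners always exist. On every domain, three voters suffice to determine whether random dictatorships are the only strategyproof and unanimous SDSs.

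## 1 Introduction

A voting rule is strategyproof if no voter can gain by misreporting her preferences. When all preferences are possible, this requirement leaves little room. The only strategyproof and unanimous deterministic rules are dictatorships (Gibbard 1973; Satterthwaite 1975), and the only such randomized rules are random dictatorships (Gibbard 1977). A random dictatorship may reject an alternative that all voters but one rank first.

The classical remedy is to restrict preferences. If they are single-peaked and the number of voters is odd, there is always a Condorcet winner, and electing it is strategyproof (see Moulin 1980). Brandt, Lederer, and Tausch (2023) show that this remedy is essentially exhausted on the domain of all profiles with a Condorcet winner. For an odd number of voters, the Condorcet rule is strategyproof there, but every larger connected domain admits only random dictatorships.

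Their theorem concerns one domain and its supersets, and Condorcet winners are not necessary in general. With separable preferences over binary issues, for example, issue-by-issue majority is strategyproof and elects the Condorcet winner whenever there is one, although there may be none (Kadane 1972; Barberà, Sonnenschein, and Zhou 1991). The underlying question therefore remains: *which restrictions of the preferences allow for strategyproof rules that respect majorities?*

In this paper, we prove that this question is undecidable for randomized rules. The input is just a finite list of rankings of a finite set of alternatives. The task is to decide whether, for every number of voters who report rankings from the list, there is a strategyproof SDS that respects majorities. The result holds for Condorcet-consistency, for the much weaker requirement that the common favorite of a majority wins, and for every axiom in between.

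The theorem also limits the usual way of proving impossibilities, which is to settle a small electorate, by hand or by computer, and then use induction. For the axioms above, the smallest electorate at which an impossibility appears grows faster than any computable bound allows.

Two simpler results show where the difficulty lies. First, for preference sets that satisfy the standard no-restoration condition, Condorcet winners are necessary after all. Second, if one only wants to avoid random dictatorships, three voters always settle the matter. In summary, *(i)* the domains that escape random dictatorship can be recognized in polynomial time, but *(ii)* the domains on which this can be done while respecting majorities cannot be recognized at all. Table 1 compares the results.

## 2 Related Work

Many papers derive forms of single-peakedness from the existence of well-behaved deterministic rules (e.g., Nehring and Puppe 2007; Chatterji, Sanver, and Sen 2013). Strategyproof SDSs have been characterized for single-peaked preferences on lines and graphs (Ehlers, Peters, and Storcken 2002; Peters, Roy, and Sadhukhan 2021) and for no-restoration domains with additional richness properties (Chatterji et al. 2022). These results assume some structure of the domain or the rule. Our main theorem shows that, for majority-consistent SDSs, no effective characterization covers all domains. Campbell and Kelly (2003) and Brandt, Lederer, and Tausch (2023) study the Condorcet domain, which, unlike our domains, is not Cartesian.

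Reductions to small electorates go back to Kalai and Muller (1977) and underlie computer-aided proofs (e.g., Tang and Lin 2009; Brandl et al. 2018). For SDSs, Chatterji, Sen, and Zeng (2014) lift random dictatorship from two voters to any number under richness assumptions. Our Theorem 3 starts from three voters and needs no assumption on the domain. It follows their inductive approach, is close to their result, and serves mainly as a contrast to the main theorem.

Computability has been studied in social choice for infinite electorates (Mihara 1997). We know of no earlier undecidability result for strategyproofness with finitely many alternatives and finite electorates. The closest analogue we know is due to Larrauri (2025), who uses tilings to show that the existence of certain polymorphisms of all arities is undecidable for promise constraint satisfaction problems. Our reduction starts instead from a theorem of Condon and Lipton (1989) on probabilistic automata. It also uses the known idea of absorbing small incentives to lie with a strictly truthful component (e.g., Nissim, Smorodinsky, and Tennenholtz 2012).

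## 3 Preliminaries

Let $N=\{1,\dots,n\}$ be a set of voters and $A$ a finite set of alternatives. A *preference relation* is a strict linear order on $A$, and its best alternative is its *top*. Given a non-empty set $\mathcal P$ of preference relations, a *profile* $R\in\mathcal P^N$ assigns a relation $\succ_i\in\mathcal P$ to each voter. An *SDS* $f$ maps each profile in $\mathcal P^N$ to a lottery over $A$. We write $f(R,U)$ for the probability of a set or an alternative $U$. A *majority* is a set of more than $n/2$ voters.

### 3.1 Strategyproofness and Majorities

An *upper contour set* of $\succ$ consists of some alternative and all better ones. An SDS is *strategyproof* if $f(R,U)\ge f(R',U)$ whenever $R'$ differs from $R$ only in the report of a voter $i$ and $U$ is an upper contour set of $\succ_i$. In particular, a deviation preserves the probability of every upper contour set shared by the old and the new report. Thus, swapping two adjacent alternatives affects only the probabilities of these two.

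A *Condorcet winner* is an alternative that, against each other alternative, is preferred by a majority. An SDS is

- *unanimous* if it chooses $x$ with probability 1 whenever $x$ is the top of all voters,
- *majority-consistent* if it does so whenever $x$ is the top of a majority, and
- *Condorcet-consistent* if it does so whenever $x$ is the Condorcet winner.

Each axiom implies the previous one. An SDS is *anonymous* if it is invariant under renaming voters. The *dictatorship* $d_i$ always chooses the top of voter $i$, and a *random dictatorship* is a fixed mixture of dictatorships. For fixed $\mathcal P$ and $n$, strategyproofness and the three axioms above are finite systems of linear constraints.

### 3.2 Probabilistic Automata

A *probabilistic automaton* consists of a finite state set $Q$, an initial state $q_0$, a set $Q^+\subseteq Q$ of accepting states, a finite alphabet $\Sigma$, and a rational row-stochastic matrix $M_a$ for each $a\in\Sigma$. For a word $w$, let $M_w$ be the product of the matrices of its letters from left to right. The word is accepted with probability $(M_w\mathbf 1_{Q^+})_{q_0}$, where $\mathbf 1_{Q^+}$ is the indicator vector of $Q^+$.

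We call an automaton *low* if every word is accepted with probability at most $1/2$, and *high* if some word is accepted with probability at least $7/8$. We use the following result of Condon and Lipton (1989). Detailed proofs are given by Madani, Hanks, and Condon (2003) and Rote (2024).

**Fact 1.** *There is an algorithm that turns any two-counter machine into a probabilistic automaton that is high if the machine halts and low otherwise.*

## 4 Results

We present the undecidability theorem in Section 4.1 and the two decidable cases in Sections 4.2 and 4.3. The complete proof of Theorem 1 is in Appendix A.

### 4.1 Results for arbitrary domains

Our main theorem pairs a strong possibility with an impossibility under weak axioms.

**Theorem 1.** *There is an algorithm that, given a probabilistic automaton, computes a finite set $A$ and a set $\mathcal P$ of preference relations on $A$ such that the following claims hold.*

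1. *If the automaton is low, then for every $n\ge1$ there is an anonymous, strategyproof, and Condorcet-consistent SDS on $\mathcal P^N$.*
2. *If the automaton is high, then for every sufficiently large odd $n$ no SDS on $\mathcal P^N$ is strategyproof and majority-consistent.*

**Proof sketch.** The reports of two groups of voters encode vectors $X,Y\in\mathbb R^Q$. Most alternatives carry two coordinates $\alpha$ and $\beta$. The group that encodes $Y$ cares first about $\alpha$, so strategyproofness prevents it from influencing the distribution of $\alpha$. Likewise, the other group cannot influence the distribution of $\beta$.

Each of these alternatives also carries a leaf of a decision tree, and each leaf permits only certain pairs $(\alpha,\beta)$. At suitable profiles, majority-consistency forces the leaf to be the result of majority votes that compare $X$ with $Y$. Writing $V=\Pr[\alpha=1]$ and $W=\Pr[\beta=1]$, we obtain three kinds of constraints:

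- $W\le V$ if $Y<X$,
- $V\le W$ if $X<M_aY$ for a letter $a$, and
- $V\ge W+1/1024$ if $X_{q_0}$ is large compared with $Y$.

A word with high acceptance probability links these constraints into a contradictory cycle. For a low automaton, a rescaling of its value function satisfies all of them. This function changes slowly, so a random dictatorship on a further coordinate removes the remaining incentives to lie. ∎

Fix either majority-consistency or Condorcet-consistency. Call $\mathcal P$ *good for $n$* if some strategyproof SDS on $\mathcal P^N$ satisfies this axiom, and *good* if it is good for every $n$.

**Corollary 1.** *For either axiom, the following claims hold.*

1. *It is undecidable whether $\mathcal P$ is good. More precisely, this problem is $\Pi_1$-complete.*
2. *There is no computable function $g$ such that every $\mathcal P$ that is good for all $n\le g(|A|)$ is good.*
3. *For every sound and recursively axiomatized theory, there is a good set $\mathcal P$ that the theory cannot prove to be good.*

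**Proof.** Goodness for a given $n$ can be decided by linear programming, so the problem is in $\Pi_1$. Fact 1 and Theorem 1 reduce non-halting to it. A function as in Claim (2) would yield a decision procedure. If Claim (3) failed, we could decide goodness by searching in parallel for a proof and for an $n$ for which $\mathcal P$ is not good. ∎

**Remark 1.** Randomization is essential on the constructed domains. Step 6 of the proof shows, for every automaton and all large odd $n$, that the axioms force a certain event to have probability exactly $1/1024$. For a low automaton, strategyproof and Condorcet-consistent SDSs thus always exist, but deterministic ones eventually do not. On the Condorcet domain, by contrast, randomization only yields mixtures of deterministic strategyproof rules when $n$ is odd and the SDS is non-imposing (Brandt, Lederer, and Tausch 2023).

### 4.2 Results for domains without restoration

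A set $\mathcal P$ satisfies *no-restoration* if, for all ${\succ},{\succ'}\in\mathcal P$ and all distinct $x,y\in A$, some sequence of adjacent swaps leads from $\succ$ to $\succ'$ within $\mathcal P$ and swaps $x$ and $y$ at most once (Sato 2013; Chatterji et al. 2022). The full, single-peaked, and single-crossing domains are standard examples. For such sets, our question has a simple answer.

**Theorem 2.** *Assume $\mathcal P$ satisfies no-restoration and $n$ is odd. There is a strategyproof and majority-consistent SDS on $\mathcal P^N$ if and only if every profile in $\mathcal P^N$ has a Condorcet winner. In this case, the Condorcet rule is the only such SDS.*

**Proof.** The Condorcet rule is strategyproof whenever Condorcet winners always exist, since a voter who prefers $y$ to the winner cannot make $y$ beat it. Conversely, let $f$ be strategyproof and majority-consistent.

We first show that only swaps of a voter's two best alternatives can change the outcome. This is a known consequence of no-restoration (see Chatterji et al. 2022), and the argument goes back to Gibbard (1977). Suppose voter $i$ moves from $\succ$ to $\succ'$ by swapping $x$ and $y$ without changing her top. This shifts some probability $\delta$ from $x$ to $y$. If another voter swaps a different pair, she shifts probability in a linearly independent direction. Performing the two swaps in both orders therefore shows that her swap does not affect $\delta$. By no-restoration, we can now move every other voter to $\succ$ or $\succ'$ without swapping $x$ and $y$. All voters then have the same top, so $\delta=0$.

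Next, suppose a majority prefers $y$ to $x$ in $R$. Move all its members to the relation of one of them without swapping $x$ and $y$. None of them ever has top $x$, so the probability of $x$ does not change. At the end, it is $0$ by majority-consistency. Hence $f(R,x)=0$. As $n$ is odd, only a Condorcet winner can get positive probability. ∎

An even number of voters can be handled by adding a fixed report from $\mathcal P$. A no-restoration set is thus good exactly if all its odd profiles have Condorcet winners. This is decidable. It fails exactly if there are a map $x\mapsto y(x)$ and a distribution on $\mathcal P$ under which, for every $x$, the relations preferring $y(x)$ to $x$ have probability greater than $1/2$.

### 4.3 Results for random dictatorships

Finally, we replace majority-consistency by unanimity and only ask whether random dictatorships can be avoided.

**Theorem 3.** *Let $\mathcal P$ be arbitrary. If every strategyproof and unanimous SDS for three voters is a random dictatorship, then the same holds for every number of voters. This property of $\mathcal P$ can be decided in polynomial time.*

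**Proof.** We may assume that two relations in $\mathcal P$ have different tops. The case $n=1$ is trivial, and $n=2$ follows by adding a voter who is ignored. Let $n\ge4$, assume the claim for fewer voters, and let $f$ be strategyproof and unanimous.

Fix two relations with different tops. Let $w(S)$ be the probability of the first top when the voters in $S$ report the first relation and all others report the second. Merging two voters into one preserves both axioms and hence yields a random dictatorship. Merging a pair disjoint from $\{i,j\}$ shows that $w(\{i,j\})=w(\{i\})+w(\{j\})$. Thus $f$ agrees with the random dictatorship $d=\sum_i w(\{i\})d_i$ whenever two voters report the same relation.

Let $h=f-d$, and write $x_i$ for the top of voter $i$. We claim:

$(*)$ If an upper contour set $U$ of $\succ_j$ contains $x_i$ for some $i\ne j$, then $h(R,U)=0$.

Indeed, letting $j$ copy $i$ gives $f(R,U)\ge d(R,U)$, and letting $i$ copy $j$ gives the reverse inequality. Consequently, $h(R,x)=0$ whenever some voter prefers another voter's top to $x$.

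Suppose $h(R)\ne0$. Then all tops in $R$ are distinct. An alternative $x$ with $h(R,x)<0$ must be a top $x_k$, and every voter $j\ne k$ prefers $x_k$ to $x_i$ for all $i\ne j,k$. This determines $k$, whom we call the *payer* in $R$. It follows that $h(R,U)\le0$ if $x_k\in U$ and $h(R,U)\ge0$ otherwise. Moreover, $h(R)$ vanishes on the other tops, so it is positive on an alternative that is nobody's top.

Assume for contradiction that some profile has a payer, say voter 1, and freeze the reports of voters $3,\dots,n$ in this profile. Let $g(R)=h(R)$ if voter 1 is the payer in $R$, and $g(R)=0$ otherwise. Then $\frac12d_1+\frac12d_2+\frac14g$ is a unanimous two-voter SDS that is not a random dictatorship. We obtain a contradiction by showing that it is strategyproof.

Let voter $i\in\{1,2\}$ deviate from $R$ to $R'$, and let $U$ be an upper contour set of her true relation. If her new top is not in $U$, she loses $\frac12$ through $d_i$ and gains at most $\frac12$ through $g$. Otherwise $h(R,U)\ge h(R',U)$, and we need $g(R,U)\ge g(R',U)$. This is clear if voter 1 pays in both profiles or in neither.

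- Suppose voter 1 pays only in $R$. We need $h(R,U)\ge0$. By $(*)$, we may assume that $U$ contains no top of a voter other than $i$. If $i=2$, then $x_1\notin U$, which suffices. If $i=1$, then $U$ contains no top of a payer in $R'$, so $h(R,U)\ge h(R',U)\ge0$.
- Suppose voter 1 pays only in $R'$. We need $h(R',U)\le0$. If $i=1$, this holds because $U$ contains her new top. If $i=2$, no voter $k\ge3$ pays in $R$, since a voter outside $\{1,2,k\}$ would then prefer both $x_k$ to $x_1$ and $x_1$ to $x_k$. So voter 2 or nobody pays in $R$, and $h(R',U)\le h(R,U)\le0$.

Hence $f=d$. For the last claim, the strategyproof and unanimous three-voter SDSs form a polytope with a description of polynomial size. Being a random dictatorship amounts to the linear equations $f=\sum_iw(\{i\})d_i$. Linear programming decides whether each of them holds on the whole polytope. ∎

| Question about $\mathcal P$ | Answer |
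|---|---|
| Are all strategyproof and unanimous SDSs random dictatorships, for every $n$? | Determined by $n=3$ and decidable in polynomial time (Theorem 3) |
| Is $\mathcal P$ good, given that it satisfies no-restoration? | Exactly if all odd profiles have Condorcet winners (Theorem 2) |
| Is $\mathcal P$ good? | Undecidable, with no computable bound on the relevant $n$ (Theorem 1) |

*Table 1: Three existence questions for strategyproof SDSs.*

## 5 Conclusion

We have asked which preference restrictions allow for strategyproof SDSs that respect majorities. Under no-restoration, they are the restrictions that guarantee Condorcet winners. In general, no algorithm recognizes them, so every effective characterization must assume something further about the domain.

Our domains are large and artificial, and the theorem does not say that any familiar domain is hard to analyze. By Remark 1, it also leaves open whether the corresponding problem for deterministic rules is decidable.

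## A Omitted Proofs

We prove Theorem 1. Steps 1 and 2 construct the domain, Steps 3 and 4 prove Claim (1), and Steps 5 and 6 prove Claim (2).

We assume that $Q^+\ne Q$ and that some letter has the identity matrix. Adding an unreachable state and such a letter does not affect whether the automaton is low or high. We write $\mathbf 1$ for the all-ones vector and $\mathbf 1_q$ for a unit vector, and we compare vectors coordinatewise.

### Step 1: Ballots and voter types

The *modes* are, in this order,
$$\mathit{shift},\quad \mathit{swap},\quad \mathit{final},\quad \mathit{copy}_0,\quad \mathit{copy}_1,\quad \text{the letters } a\in\Sigma,\quad \mathit{same}.$$
Each mode has a list of *tests* $(q,p,c)$, consisting of a state, a probability vector on $Q$, and a number.

- Each copy mode has the tests $(q,\mathbf 1_q,0)$ for $q\in Q$.
- A letter $a$ has the tests $(q,\text{row } q\text{ of }M_a,0)$ for $q\in Q$.
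- The mode *final* has the tests $(q_0,\frac12(\mathbf 1_q+\mathbf 1_{q'}),\frac1{16})$ for $q\in Q$ and $q'\in Q\setminus Q^+$.
- The other modes have no tests.

Choose a positive integer $D$ such that $D(p\cdot z+c)$ is an integer for all tests and all $z\in\{0,\frac12\}^Q$. These integers lie between $0$ and $D$. We introduce $D$ yes/no *issues* for each test of each mode. Each mode other than *same* has one further issue, its *trigger*.

A *ballot* consists of a vector $z$ and an answer to every issue. The answers to the triggers are arbitrary. There are two kinds of ballots.

- An *$X$-ballot* has $z\in\{0,1\}^Q$. It says yes to all issues of the test $(q,p,c)$ if $z_q=1$, and no to all of them otherwise.
- A *$Y$-ballot* has $z\in\{0,\frac12\}^Q$. It says no to exactly $D(p\cdot z+c)$ issues of the test $(q,p,c)$, which may be chosen arbitrarily.

The issues are arranged in a binary decision tree. The triggers are asked in order until one is answered yes. If none is, we reach the leaf *same*. After a yes to the trigger of mode $r$, the issues of its tests are asked in a fixed order. We continue as long as the answer is yes, or, if $r$ is a letter, as long as it is no. If all answers are of this kind, we reach the leaf $r$. The leaves reached by stopping at a different answer are called *idle*.

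Every ballot orders the leaves linearly: of two leaves, it prefers the one that agrees with its answer at the node where their paths split. The *ballot of mode $r$* is the $X$-ballot that says yes to the trigger of $r$, if there is one, and no to all other triggers, with $z=0$ if $r$ is a letter and $z=\mathbf 1$ otherwise. Its best leaf is $r$.

The set $T$ of *types* contains:

- for each $Y$-ballot, one type of *class 1* and one of *class 2*,
- for each $X$-ballot, one type of *class 3*, and
- for each mode $r$, one *judge* and one *partisan*, both with the ballot of mode $r$.

We define three *camps*. Camp $C_1$ consists of class 1 and the partisans. Camp $C_2$ is class 2. Camp $C_3$ consists of class 3, the judges, and the partisans, that is, of all types with $X$-ballots. Note that $C_2$ is disjoint from the other two camps.

For a profile $R$ of types, let $\lambda(R)$ be the leaf reached by answering yes exactly when a majority says yes. If a voter's deviation changes $\lambda(R)$, the new leaf is worse according to her true ballot, because the first changed answer changes against her own.

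Let $z^i$ be the vector of voter $i$, let $b$ be the fraction of voters outside $C_3$, and set
$$X=\frac1n\sum_{i\text{ in }C_3}z^i,\qquad Y=\frac12\mathbf 1-\frac1n\sum_{i\text{ not in }C_3}(\mathbf 1-z^i).$$
Averaged over the $D$ issues of a test $(q,p,c)$, the fraction of voters who say yes is
$$\tfrac12+X_q-p\cdot Y-cb. \tag{1}$$

### Step 2: Alternatives and preferences

Let $K=512$, $\sigma=\frac1{2K}$, and $\Xi=\{0,1,s_1,\dots,s_K\}$, with indices taken modulo $K$. For each leaf $\lambda$ and parameters $V,W$, we define a table $P_\lambda(\alpha,\beta)$ with rows $\alpha\in\Xi$ and columns $\beta\in\Xi$. Entries that are not listed are zero, and $t^+=\max(t,0)$.

- **Idle leaves, *same*, copy modes, and letters:** $P(1,1)=\min(V,W)$, $P(1,0)=(V-W)^+$, $P(0,1)=(W-V)^+$, $P(0,0)=\frac12-\max(V,W)$, and $P(s_j,s_j)=\sigma$ for all $j$.
- ***shift*:** as above, with $P(s_{j+1},s_j)=\sigma$ in place of $P(s_j,s_j)=\sigma$.
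- ***swap*:** $P(1,s_j)=V/K$, $P(0,s_j)=(\frac12-V)/K$, $P(s_j,1)=W/K$, and $P(s_j,0)=(\frac12-W)/K$ for all $j$.
- ***final*:** $P(1,1)=W$, $P(1,0)=V-W-\sigma$, $P(0,0)=\frac12-V$, $P(1,s_1)=P(s_1,0)=\sigma$, and $P(s_j,s_j)=\sigma$ for $j\ne1$.

In every table, rows $1$, $0$, and $s_j$ sum to $V$, $\frac12-V$, and $\sigma$. Columns $1$, $0$, and $s_j$ sum to $W$, $\frac12-W$, and $\sigma$. Let $\Gamma_\lambda$ be the set of listed pairs, except that we remove $(0,1)$ for copy modes and $(1,0)$ for letters.

The set $A$ contains an alternative $e_\lambda$ for each leaf $\lambda$, and we denote the set of these by $E$. It contains two further alternatives $e^2$ and $e^3$. Finally, it contains the *inner* alternatives
$$(\lambda,\alpha,\beta,\ell,\gamma)\quad\text{with}\quad(\alpha,\beta)\in\Gamma_\lambda,\quad \ell\in T\cup\{*\},\quad \gamma\in\{1,2,3\}.$$
We call $\ell$ the *label*. Let $I$ be the set of inner alternatives and $I_\lambda$ the set of those with leaf $\lambda$.

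Each type has the following preference relation. It orders $I$ lexicographically, with the coordinates in the priority shown.

| Type | Order of the parts of $A$ | Priority within $I$ |
|---|---|---|
| class 1 | $E\succ I\succ e^2\succ e^3$ | $\alpha,\lambda,\ell,\beta,\gamma$ |
| class 2 | $e^2\succ I\succ e^3\succ E$ | $\alpha,\lambda,\ell,\beta,\gamma$ |
| class 3 | $e^3\succ I\succ E\succ e^2$ | $\beta,\lambda,\ell,\alpha,\gamma$ |
| judge | $e^3\succ I\cup E\succ e^2$ | $\lambda,\ell,\alpha,\beta,\gamma$ |
| partisan | $E\succ e^3\succ I\succ e^2$ | $\lambda,\ell,\alpha,\beta,\gamma$ |

The individual coordinates are ordered as follows.

- Leaves, both in $I$ and in $E$, are ordered by the type's ballot. A judge places each $e_\lambda$ directly below $I_\lambda$.
- The values of $\alpha$ are ordered $0,1,s_1,\dots,s_K$, and those of $\beta$ are ordered $1,0,s_1,\dots,s_K$.
- Type $t$ orders the labels with $t$ first, $*$ second, and the others in a fixed order.
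- The values of $\gamma$ are ordered $1,2,3$ in class 1, $2,3,1$ in class 2, and $3,1,2$ in $C_3$.

Let $\mathcal P$ be the set of these relations. Different types rank the labels differently, so we identify $\mathcal P$ with $T$. The construction is clearly computable.

### Step 3: An SDS for a low automaton

Assume the automaton is low. For $u\in\mathbb R^Q$, define its *value*
$$\psi(u)=\sup_w\,(M_wu)_{q_0},$$
where $w$ ranges over all words, including the empty one. Since the matrices are stochastic, $\psi$ is monotone and $1$-Lipschitz in the maximum norm, and $\psi(0)=0$. Moreover,
$$\psi(M_au)\le\psi(u),\qquad u_{q_0}\le\psi(u)\le\max_{q\in Q,\;q'\notin Q^+}\frac{u_q+u_{q'}}2. \tag{2}$$
The last inequality holds because row $q_0$ of $M_w$ puts mass at least $\frac12$ outside $Q^+$.

We now define $f$. If $C_1$ has a majority in $R$, it chooses $e_{\lambda(R)}$. Otherwise, if $C_2$ or $C_3$ has a majority, it chooses $e^2$ or $e^3$, respectively. If no camp has a majority, we call $R$ *inner*. In this case, let $\lambda=\lambda(R)$ and consider the table $P=P_\lambda$ with
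$$V=\frac14+\frac{\psi(X)}{32},\qquad W=\frac14+\frac{\psi(Y)}{32}.$$
Both numbers lie in $[\frac7{32},\frac9{32}]$. We check that $P$ is a probability distribution on $\Gamma_\lambda$, using (1) and (2). Only three kinds of leaves need an argument.

- If $\lambda$ is a copy mode, then $X\ge Y$. Hence $V\ge W$ and $P(0,1)=0$.
- If $\lambda$ is a letter $a$, then $X\le M_aY$. Hence $V\le W$ and $P(1,0)=0$.
- If $\lambda=\mathit{final}$, then $\psi(X)\ge X_{q_0}\ge\psi(Y)+b/16$. Since $C_3$ has no majority, $b\ge\frac12$. Hence $V-W\ge\frac1{1024}=\sigma$ and $P(1,0)\ge0$.

Let $B$ be the table obtained from $P_\lambda$ by setting $V=W=\frac14$, taking positive parts, and halving all entries. It depends only on $\lambda$, and $0\le B\le P$. With $n_t$ denoting the number of voters of type $t$, we set
$$f\bigl(R,(\lambda,\alpha,\beta,t,1)\bigr)=\frac{n_t}n\,B(\alpha,\beta),\qquad f\bigl(R,(\lambda,\alpha,\beta,*,1)\bigr)=P(\alpha,\beta)-B(\alpha,\beta).$$
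This defines an anonymous SDS. At inner profiles, the pair $(\alpha,\beta)$ has distribution $P$.

We will need one estimate. Suppose two inner profiles have the same leaf and differ in one voter, and let $P$ and $P'$ be their tables. If $\Lambda$ is a row, a column, or the whole table, and $B(\Lambda)$ is the sum of its entries in $B$, then
$$\sum_{(\alpha,\beta)\in\Lambda}|P(\alpha,\beta)-P'(\alpha,\beta)|\le\frac{B(\Lambda)}n. \tag{3}$$
Indeed, $X$ and $Y$ change by at most $\frac1n$ in each coordinate, so $V$ and $W$ change by at most $\frac1{32n}$. For a row or column indexed by $0$ or $1$, the sum is thus at most $\frac3{32n}$, while $B(\Lambda)\ge\frac18$. For one indexed by $s_j$, the sum is zero unless $\lambda=\mathit{swap}$. In that case it is at most $\frac{2}{32Kn}$, while $B(\Lambda)=\frac1{4K}$. Summing over the rows gives the claim for the whole table.

### Step 4: The SDS is Condorcet-consistent and strategyproof

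*Condorcet-consistency.* If $C_1$ has a majority, a Condorcet winner must lie in $E$. It must be $e_{\lambda(R)}$, because at least half of the voters prefer $\lambda(R)$ to any given other leaf.

Now suppose $C_1$ has no majority. Then no $e_\lambda$ is a Condorcet winner, since only $C_1$ prefers it to the members of $I_\lambda$. If $C_2$ has a majority, $e^2$ is the Condorcet winner. If $C_3$ has a majority, $e^3$ beats everything outside $E$, so no other alternative can be the Condorcet winner.

Finally, inner profiles have no Condorcet winner. Only $C_2$ prefers $e^2$ to an inner alternative, and only $C_3$ prefers $e^3$ to one. An inner alternative with last coordinate $\gamma$ is preferred to its twin with last coordinate $\gamma-1 \pmod 3$ only by members of $C_\gamma$.

*Strategyproofness.* Let a voter of type $t$ deviate from $R$ to $R'$. She cannot enlarge a camp she belongs to or shrink any other camp, and $\lambda(R')$ is at best as good for her as $\lambda(R)$. We distinguish cases according to $f(R)$.

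- *The outcome is in $E$.* If she is in $C_1$, she ranks $E$ first. If not, the outcome stays in $E$. In neither case can she obtain a better alternative.
- *The outcome is $e^2$.* Either this is her top or she cannot change it.
- *The outcome is $e^3$.* This is the top of class 3 and of judges. A partisan prefers only $E$, which she cannot reach. A voter of class 1 cannot change the outcome. A voter of class 2 can change it only to an element of $E$, which is worse.
- *$R$ is inner and $R'$ is not.* The new outcome belongs to a camp of which she is not a member. By the table in Step 2, she ranks it below all of $I_{\lambda(R)}$.

It remains to treat the case that both profiles are inner. Define the voter's *blocks* to be the rows if she is in class 1 or 2, the columns if she is in class 3, and the whole table otherwise. She ranks inner alternatives first by block, then by leaf, and then by label.

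The distribution of blocks under $R$ stochastically dominates that under $R'$. For classes 1 and 2, a deviation can only raise $X$ and hence $V$, which moves probability from row $0$ to row $1$. For class 3, it can only lower $Y$ and hence $W$, which moves probability from column $1$ to column $0$. For judges and partisans, there is only one block.

Let $U$ be an upper contour set of her relation. Within $I$, it consists of all blocks better than some block $\Lambda$, together with an initial segment of $\Lambda$. Let $p_-$ and $p_+$ be the probabilities under $R$ of the blocks better than $\Lambda$ and of those at least as good as $\Lambda$. Define $p'_-$ and $p'_+$ likewise for $R'$. We have shown that $p_-\ge p'_-$ and $p_+\ge p'_+$.

Suppose first that $\lambda(R')\ne\lambda(R)$, so the new leaf is worse. If the segment contains no alternative with leaf $\lambda(R')$, then $f(R',U)=p'_-\le p_-\le f(R,U)$. Otherwise it contains all alternatives of $\Lambda$ with leaf $\lambda(R)$, and $f(R,U)=p_+\ge p'_+\ge f(R',U)$.

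Now suppose the two leaves agree, and disregard all alternatives with other leaves. One of three cases applies.

1. The segment contains only alternatives with label $t$. Its probability is proportional to $n_t$, so the deviation does not raise it.
2. The segment contains all alternatives of $\Lambda$ with label $t$, and otherwise only alternatives with label $*$. The former lose probability $B(\Lambda)/n$. By (3), the latter gain at most this much.
3. The part of $\Lambda$ outside the segment contains only labels other than $t$ and $*$. The deviation does not lower its probability, since no $n_s$ with $s\ne t$ decreases.

We obtain $f(R,U)\ge f(R',U)$ from $p_-\ge p'_-$ in the first two cases and from $p_+\ge p'_+$ in the third. This proves Claim (1).

### Step 5: Consequences of the axioms

From now on, let $n$ be odd and large, and let $f$ be any strategyproof and majority-consistent SDS on $\mathcal P^N$. We make no assumption on the automaton in this step.

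**Lemma 1.** *If $C_1$ has a majority in $R$, then $f(R,E)=1$. If, in addition, $\lambda(R)$ is a mode $r$, then $f(R,e_r)=1$.*

**Proof.** Let the voters in $C_1$ switch, one at a time, to a fixed partisan type. They rank $E$ first, so the probability of $E$ never increases. At the end, it is $1$ by majority-consistency. This proves the first claim.

For the second claim, let $E=E_0\supset E_1\supset\dots\supset E_h=\{e_r\}$ correspond to the leaves below the successive nodes on the path to $r$. We show by induction on $j$ that $f(R,E_j)=1$ for all profiles satisfying both assumptions.

Since $n$ is odd, a majority follows the path at the node corresponding to $E_j$. Let these voters switch, one at a time, to the partisan of $r$. This type is in $C_1$ and follows the entire path, so both assumptions are preserved. By induction, all lotteries along the way are supported on $E_j$. Each switching voter ranks $E_{j+1}$ above $E_j\setminus E_{j+1}$, so the probability of $E_{j+1}$ never increases. At the end, a majority has top $e_r$, and this probability is $1$. ∎

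We now assign fixed roles to the voters. For each mode, one voter reports its judge. A set $N_X$ of $\lfloor n/3\rfloor$ voters reports types of class 3. The remaining voters form a set $N_Y$. Of these, $(n-1)/2$ fixed voters report types of class 1, and the others report types of class 2.

Call such profiles *admissible*, and write them as $(\xi,\eta)$, where $\xi$ and $\eta$ list the reports of $N_X$ and $N_Y$. In an admissible profile, the three camps partition the voters and each contains fewer than half of them.

**Lemma 2.** *The following claims hold for admissible profiles $R=(\xi,\eta)$.*

1. *$f(R,I)=1$.*
2. *If $\lambda(R)$ is a mode $r$, then $f(R,I_r)=1$. In particular, $(\alpha,\beta)\in\Gamma_r$ with probability 1.*
3. *The distribution of $\alpha$ depends only on $\xi$, and the distribution of $\beta$ depends only on $\eta$.*

**Proof.** A deviation never lowers the probability of a set that the deviating voter ranks last. The voters of class 1 rank $e^3$ last, and if they all switch to class 2, a majority has top $e^2$. Hence $f(R,e^3)=0$. The voters of class 2 rank $E$ last, and if they all switch to class 3, a majority has top $e^3$. Hence $f(R,E)=0$. The voters in $C_3$ rank $e^2$ last, and if they all switch to class 1, Lemma 1 gives $E$ probability 1. Hence $f(R,e^2)=0$, which proves the first claim.

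For the second claim, let the judge of $r$ switch to the partisan of $r$. Her ballot is unchanged, and $C_1$ now has a majority. By Lemma 1, she obtains $e_r$. By strategyproofness, $f(R)$ is supported on alternatives that she likes at least as much as $e_r$. The only inner alternatives of this kind are those in $I_r$.

For the third claim, all types available to a voter in $N_Y$ rank $I$ first by $\alpha$, in the same order. When she switches between two of them, both lotteries are supported on $I$. Strategyproofness in both directions then shows that the distribution of $\alpha$ is unchanged. The same argument applies to $N_X$ and $\beta$. ∎

We denote these two distributions on $\Xi$ by $\pi_\xi$ and $\pi_\eta$.

### Step 6: A contradiction for a high automaton

For $u\in[0,\frac16]^Q$ and a set $S$ of triggers, choose lists of reports $\xi(u,S)$ and $\eta(u,S)$ whose ballot frequencies converge, as $n\to\infty$, to the following distributions. We name triggers after their modes.

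- For $\xi(u,S)$, each $z_q$ equals $1$ with probability $3u_q$. The ballot says yes to exactly the triggers in $S$.
- For $\eta(u,S)$, each $z_q$ equals $\frac12$ with probability $3u_q+\frac12$. Given $z$, the issues of each test that receive a no are chosen uniformly at random. Each trigger in $S$ receives a yes with probability $\frac12$, and all other triggers receive a no.

In the profile $(\xi(u,S),\eta(u',S'))$, we have $X\to u$, $Y\to u'$, and $b\to\frac23$. By (1) and symmetry, the fraction of yes votes on *each* issue of a test $(q,p,c)$ tends to
$$\tfrac12+u_q-p\cdot u'-\tfrac23c. \tag{4}$$
On a trigger, this fraction tends to $\frac23$ if the trigger is in $S\cap S'$, and to at most $\frac13$ otherwise. For large $n$, the decision tree thus proceeds to the tests of the first mode in $S\cap S'$. If there is no such mode, it ends in *same*.

Now assume that the word $w=a_k\cdots a_1$ is accepted with probability at least $\frac78$. By padding with the identity letter, we may assume $k\ge2$. Set $\delta=\frac1{400k}$ and
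$$u^0=\tfrac18\mathbf 1_{Q^+}+\tfrac1{48}\mathbf 1,\qquad u^i=M_{a_i}u^{i-1},\qquad X^i=u^i-(2i-1)\delta\mathbf 1,\qquad Y^i=u^i-2i\delta\mathbf 1.$$
The entries of each $u^i$ lie in $[\frac1{48},\frac7{48}]$, so $X^1,\dots,X^k$ and $Y^0,\dots,Y^{k-1}$ lie in $[0,\frac16]^Q$. Define, for $1\le i<k$,
$$\xi_i=\xi\bigl(X^i,\{a_i,\mathit{copy}_{i\bmod2}\}\bigr),\qquad \eta_i=\eta\bigl(Y^i,\{a_{i+1},\mathit{copy}_{i\bmod2}\}\bigr),$$
and
$$\xi_k=\xi\bigl(X^k,\{a_k,\mathit{final}\}\bigr),\qquad \eta_0=\eta\bigl(Y^0,\{a_1,\mathit{shift},\mathit{swap},\mathit{final}\}\bigr).$$
We also use $\xi_{\mathit{shift}}=\xi(0,\{\mathit{shift}\})$, $\xi_{\mathit{swap}}=\xi(0,\{\mathit{swap}\})$, $\xi_\emptyset=\xi(0,\emptyset)$, and $\eta_\emptyset=\eta(0,\emptyset)$. These are finitely many lists, so the statements below hold simultaneously for all large odd $n$. Each of them uses Lemma 2.

*The value $s_1$ has probability $\sigma$.* Every pair that involves $\xi_\emptyset$ or $\eta_\emptyset$ has the leaf *same*, where $\alpha=s_j$ if and only if $\beta=s_j$. Hence all our distributions $\pi_\xi$ and $\pi_\eta$ give $s_j$ the same probability $\rho_j$.

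The pair $(\xi_{\mathit{shift}},\eta_0)$ has the leaf *shift*, so $\rho_{j+1}=\rho_j$ for all $j$. The pair $(\xi_{\mathit{swap}},\eta_0)$ has the leaf *swap*, where exactly one of $\alpha$ and $\beta$ lies in $\{0,1\}$. Hence $\sum_j\rho_j=\frac12$, and therefore $\rho_1=\sigma$. This part of the argument does not depend on the word $w$.

*The probability of the value $1$ does not increase along the word.* For $1\le i\le k$, the only common trigger of $\xi_i$ and $\eta_{i-1}$ is $a_i$, and $X^i=M_{a_i}Y^{i-1}-\delta\mathbf 1$. By (4), this pair has the leaf $a_i$, where $\alpha=1$ implies $\beta=1$. Thus $\pi_{\xi_i}(1)\le\pi_{\eta_{i-1}}(1)$.

For $1\le i<k$, the first common trigger of $\xi_i$ and $\eta_i$ belongs to a copy mode, and $X^i=Y^i+\delta\mathbf 1$. By (4), this pair has that copy mode as its leaf, where $\beta=1$ implies $\alpha=1$. Thus $\pi_{\eta_i}(1)\le\pi_{\xi_i}(1)$. Chaining these inequalities gives
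$$\pi_{\xi_k}(1)\le\pi_{\eta_0}(1). \tag{5}$$

*The final tests succeed.* The first common trigger of $\xi_k$ and $\eta_0$ is *final*. Since $u^k=M_wu^0$, we have $u^k_{q_0}\ge\frac7{64}+\frac1{48}$. For all $q\in Q$ and $q'\notin Q^+$, it follows that
$$X^k_{q_0}-\frac{Y^0_q+Y^0_{q'}}2-\frac23\cdot\frac1{16}\;\ge\;\frac7{64}-\frac1{200}-\frac1{16}-\frac1{24}\;=\;\frac1{192}-\frac1{200}\;>\;0.$$
By (4), the pair $(\xi_k,\eta_0)$ has the leaf *final*, where $\beta\in\{1,s_1\}$ implies $\alpha=1$. Therefore
$$\pi_{\xi_k}(1)\ge\pi_{\eta_0}(1)+\sigma.$$
This contradicts (5), which proves Claim (2) and completes the proof of Theorem 1. ∎
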